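\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}

\def\R{\mathbb R}
\def\C{\mathcal{C}}
\def\H{\mathcal{H}}
\def\e{\varepsilon}
\def\om{\omega}
\def\Om{\Omega}
\def\pa{\partial}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Exterior isoperimetry by cutting and pasting]{Rigidity in exterior isoperimetry for convex sets\\ by cutting and pasting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fusco, Maggi, Morini and Novack proved that a convex body $\C\subset\R^N$ has the exterior isoperimetric profile of a half-space exactly when its asymptotic dimension is at least $N-1$, and that in all other cases the profile is asymptotically Euclidean. We give a short proof that involves no minimizers and no regularity theory. The asymptotic dimension is read off from the difference set $\C-\C$. When it is at most $N-2$, we delete two slabs from an arbitrary competitor, push the four remaining pieces together, and apply the Euclidean isoperimetric inequality. We also give a short proof of the power law bounds on the large volume residue obtained by the same authors.
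\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
This paper gives an elementary proof of a theorem of Fusco, Maggi, Morini and Novack \cite{FMMN}, which determines the convex obstacles that cannot be told apart from a half-space by the exterior isoperimetric problem. We start with the terminology needed to state it.

\medskip

Let $N\ge2$, and let $\C\subset\R^N$ be a {\bf convex body}: a closed convex set, possibly unbounded, with interior points and with $\C\ne\R^N$. Its {\bf exterior isoperimetric profile} is
\[
I_\C(v)=\inf\big\{P(E;\R^N\setminus\C):E\subset\R^N\setminus\C\,,\ |E|=v\big\}\,,\qquad v>0\,,
\]
where $|E|$ is the Lebesgue measure of $E$ and $P(E;G)$ is its distributional perimeter in $G$. The profiles of the empty obstacle and of a half-space $H$ are
\[
I_\varnothing(v)=N\,\om_N^{1/N}\,v^{(N-1)/N}\,,\qquad I_H(v)=2^{-1/N}\,I_\varnothing(v)\,,
\]
with $\om_N$ the volume of the unit ball. Choe, Ghomi and Ritor\'e \cite{CGR} showed that every convex body satisfies
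\begin{equation}\label{cgr}
I_\C(v)\ge I_H(v)\,,\qquad\forall v>0\,.
\end{equation}
See also \cite{FM}, where the equality case is settled for non-smooth obstacles, and \cite{LWW,FJMP,AJM} for other proofs and extensions. The question of when \eqref{cgr} is an identity is answered as follows.

\begin{theorem}[Rigidity, {\cite[Theorem 1.1]{FMMN}}]\label{thm main}
For a convex body $\C\subset\R^N$, the identity $I_\C\equiv I_H$ holds if and only if $d^*(\C)\ge N-1$. When $d^*(\C)\le N-2$ one has
\[
\lim_{v\to\infty}\frac{I_\C(v)}{I_\varnothing(v)}=1\,,
\]
so that \eqref{cgr} is strict for all large $v$.
\end{theorem}

Here $d^*(\C)$ is the {\bf asymptotic dimension} introduced in \cite{FMMN},
\begin{equation}\label{dstar}
d^*(\C)=\max\big\{\dim K:\ \lambda_n(\C-x_n)\to K\ \text{ for some $x_n\in\C$, $\lambda_n\to0^+$}\big\}\,,
\end{equation}
where the convergence is that of Kuratowski and $\dim K$ is the affine dimension of $K$.

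\medskip

The proof in \cite{FMMN} has three parts. A structure theorem for $\C$ is established by induction on $d^*(\C)$. The case $d^*(\C)\ge N-1$ is reduced to bodies with a large recession cone, through the semicontinuity of $I_\C$ with respect to $\C$, and is then handled by gradient estimates for convex functions. The case $d^*(\C)\le N-2$ requires minimizers of a constrained problem, with uniform bounds on the number and size of their components. These bounds come from a nucleation lemma, volume-fixing variations and density estimates. Nani and Vincini \cite{NV} have recently extended the theorem to capillarity energies, within a theory of generalized minimizers based on $\Gamma$-convergence, volume penalization and density estimates.

\medskip

We replace all of this with three direct observations.
\begin{enumerate}
\item[(i)] The lines through the origin contained in $\C-\C$ form a subspace $Z$. The body $\C$ stays within bounded distance of $Z$ and contains arbitrarily large discs parallel to $Z$. In particular, $d^*(\C)=\dim Z$.
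\item[(ii)] If $\dim Z\ge N-1$, then $\C$ contains large $(N-1)$-dimensional discs lying just below a supporting hyperplane. A half-ball standing on such a disc is almost optimal in \eqref{cgr}.
\item[(iii)] If $\dim Z\le N-2$, then $\C$ lies in the intersection of two perpendicular slabs. Deleting both slabs and pushing the four remaining wedges together makes the obstacle disappear. This does not increase the perimeter of a competitor, and the volume lost is at most a constant times that perimeter.
\end{enumerate}
Since (iii) applies to every competitor, no minimizer is needed. Apart from smooth approximation and lower semicontinuity in $BV$, we use only the Euclidean isoperimetric inequality and \eqref{cgr}. As in \cite{FMMN}, the latter supplies the inequality $I_\C\ge I_H$ whose rigidity is under discussion.

\medskip

The second main result of \cite{FMMN} concerns the size of the residue $\mathcal R_\C(v)=I_\varnothing(v)-I_\C(v)$, whose limit for compact obstacles was identified by Maggi and Novack \cite{MN}. We reprove it as well.

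\begin{theorem}[Bounds on the residue, {\cite[Theorem 1.3]{FMMN}}]\label{thm residue}
If $\C\subset\R^N$ is a convex body and $1\le d^*(\C)\le N-2$, then, for some $C_0=C_0(N,\C)>0$,
\[
C_0^{-1}\,v^{d^*(\C)/2N}\le\mathcal R_\C(v)\le C_0\,v^{d^*(\C)/N}\qquad\text{whenever $v>C_0$}\,.
\]
\end{theorem}

Several ingredients have precedents. The inclusion of $\C$ in a neighborhood of a $d^*(\C)$-dimensional subspace is due to \cite[Proposition 3.3]{FMMN}; we obtain it by applying to $\C-\C$ classical facts on lines in convex sets, see \cite[Section 8]{R}. Balls centered at almost flat boundary points are the test sets in \cite[Lemma 4.3]{FMMN}, and our lower bound on $\mathcal R_\C$ uses the tangent ball of \cite[Theorem 5.2]{FMMN}. The upper bound on $\mathcal R_\C$ shares with \cite{FMMN} the plan of controlling the wetted area through a density estimate. We get that estimate by minimizing, among the subsets of a competitor, a functional familiar from the Cheeger problem (see, e.g., \cite{LS}), so that there is no volume constraint to restore.

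\medskip

Section \ref{sec notation} fixes the notation. Observation (i) is proved in Section \ref{sec dstar}, while (ii), (iii) and Theorem \ref{thm main} are proved in Section \ref{sec rigidity}. Section \ref{sec residue} is needed only for Theorem \ref{thm residue}. No result of \cite{FMMN} is used.

\section{Notation and basic facts about perimeter}\label{sec notation}
Throughout, $\Om=\R^N\setminus\C$ and $P(E)=P(E;\R^N)$. We write $B_r(x)$ for the open ball of center $x$ and radius $r$, set $B_r=B_r(0)$, and let $\H^k$ be the $k$-dimensional Hausdorff measure. Closed sets $K_n$ converge to $K$ in the sense of Kuratowski if $K$ contains all cluster points of sequences $y_n\in K_n$, and each point of $K$ is the limit of such a sequence.

\medskip

When $v=\om_Nr^N$ we have $I_\varnothing(v)=Nv/r$. We shall use the Euclidean isoperimetric inequality in the linear form
\begin{equation}\label{linear}
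P(F)\ge I_\varnothing(|F|)\ge\frac Nr\,|F|\qquad\text{if $|F|\le\om_Nr^N$}\,.
\end{equation}
As $\Om$ contains an open half-space, it contains balls of every volume, and so
\begin{equation}\label{trivial}
I_\C\le I_\varnothing\,.
\end{equation}
Finally, total variation is lower semicontinuous under $L^1$ convergence, and if $E\subset\Om$ has finite volume and $P(E;\Om)<\infty$, then there are $u_n\in C^\infty(\Om)$ with
\begin{equation}\label{approx}
u_n\to\chi_E\ \text{ in $L^1(\Om)$}\,,\qquad\int_\Om|\nabla u_n|\to P(E;\Om)\,;
\end{equation}
see \cite[Section 3.1 and Theorem 3.9]{AFP}.

\section{Asymptotic dimension and the difference set}\label{sec dstar}
The following proposition is all we need to know about \eqref{dstar}.

\begin{proposition}\label{prop structure}
If $\C$ is a convex body, then $Z=\{z\in\R^N:\R z\subset\C-\C\}$ is a linear subspace, and
\begin{enumerate}
\item[(a)] $\C\subset Z+B_a$ for some $a>0$;
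\item[(b)] for every $R>0$ there is $x\in\C$ with $x+(Z\cap B_R)\subset\C$;
\item[(c)] $d^*(\C)=\dim Z$.
\end{enumerate}
\end{proposition}

\begin{proof}
The set $K=\C-\C$ is a convex, symmetric neighborhood of the origin. Hence $Z$ is closed under midpoints as well as scalar multiples, and is a subspace.

\medskip

(a) The set $K\cap Z^\perp$ is bounded. Otherwise it contains points $y_n$ with $|y_n|\to\infty$ and $\theta_n=y_n/|y_n|\to\theta\in Z^\perp$. For each $t\in\R$, both $2t\theta_n$ and $2t(\theta-\theta_n)$ belong to $K$ when $n$ is large, and so does their midpoint $t\theta$. The unit vector $\theta$ then lies in $Z\cap Z^\perp$, which is absurd. Now let $z+y\in K$, with $z\in Z$ and $y\in Z^\perp$. Being the midpoint of $z+y$ and $-z$, the point $y/2$ lies in the bounded set $K\cap Z^\perp$. Thus $K$ is within bounded distance of $Z$, and $\C$ is contained in a translate of $K$.

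\medskip

(b) We may assume that $k=\dim Z\ge1$. Let $z_1,\dots,z_k$ be an orthonormal basis of $Z$. Since $2kRz_i\in\C-\C$, the body $\C$ contains a segment $x_i+[-kR,kR]\,z_i$ for each $i$. If $x=\frac1k\sum_ix_i$ and $|t_i|\le R$, convexity gives
\[
x+\sum_{i=1}^kt_iz_i=\frac1k\sum_{i=1}^k(x_i+k\,t_iz_i)\in\C\,.
\]

(c) By (a), $\lambda_n(\C-x_n)\subset Z+B_{2a\lambda_n}$ whenever $x_n\in\C$, so every limit in \eqref{dstar} is contained in $Z$. If $\lambda_n=1/n$ and $x_n$ is given by (b) with $R=n^2$, then $\lambda_n(\C-x_n)\supset Z\cap B_n$, and the limit is $Z$ itself.
\end{proof}

\section{Rigidity of the comparison with half-spaces}\label{sec rigidity}
We prove one lemma for each side of the dichotomy, and then deduce Theorem \ref{thm main}. In both lemmas $Z$ and $a$ are those of Proposition \ref{prop structure}.

\begin{lemma}[A disc just below a supporting hyperplane]\label{lem flat}
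Let $d^*(\C)\ge N-1$ and $R,\e>0$. After a rigid motion,
\begin{equation}\label{sandwich}
\overline{B_R}\cap\{x_N=0\}\subset\C\subset\{x_N\le\e\}\,.
\end{equation}
\end{lemma}

\begin{proof}
If $Z=\R^N$, then by (b) $\C$ contains a ball of arbitrarily large radius $\rho$. As $\C\ne\R^N$, we can enlarge the ball until it touches $\pa\C$. A hyperplane supporting $\C$ at the contact point is tangent to the ball. The parallel hyperplane at depth $\e$ cuts the ball in a disc of radius $(2\rho\e-\e^2)^{1/2}$, which exceeds $R$ when $\rho$ is large.

If $\dim Z=N-1$, rotate so that $Z=\{x_N=0\}$. By (a), $|x_N|<a$ on $\C$. Choose $p\in\C$ with $p_N>\sup_\C x_N-\e/2$, and $\lambda\in(0,1)$ with $2a\lambda<\e/2$. By (b), $\C$ contains a horizontal disc of radius $R/\lambda$. Its image under the homothety with center $p$ and ratio $\lambda$ is a horizontal disc of radius $R$, contained in $\C$, at height at least $p_N-2a\lambda>\sup_\C x_N-\e$.

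In both cases, moving the disc to $\{x_N=0\}$ with its center at the origin gives \eqref{sandwich}.
\end{proof}

\begin{lemma}[Deleting two slabs]\label{lem slabs}
Let $d^*(\C)\le N-2$, and let $E\subset\Om$ have $|E|<\infty$ and $P(E;\Om)<\infty$. Then there is $F\subset\R^N$ such that
\[
P(F)\le P(E;\Om)\,,\qquad |E|-4a\,P(E;\Om)\le|F|\le|E|\,.
\]
\end{lemma}

\begin{proof}
Rotate so that $e_1,e_2\in Z^\perp$, and set $S_i=\{|x_i|\le a\}$ for $i=1,2$. By (a), $\C$ lies in the interior of $S_1\cap S_2$. The map
\[
\Psi(x)=x+a\,{\rm sgn}(x_1)\,e_1+a\,{\rm sgn}(x_2)\,e_2
\]
translates the four wedges forming $\{x_1x_2\ne0\}$ onto the four wedges forming $W=\R^N\setminus(S_1\cup S_2)$. We take $F=\Psi^{-1}(E\cap W)$, so that $|F|=|E\setminus(S_1\cup S_2)|$. To estimate $F$, consider first a function $u\in C^\infty(\Om)\cap W^{1,1}(\Om)$.

\medskip

\noindent\textit{Step 1: gluing.} The function $u\circ\Psi$ is smooth up to the boundary in each wedge. Its jump at a point of $\{x_1=0,\,x_2\neq0\}$ is the difference between the values of $u$ at the ends of a segment crossing $S_1\setminus S_2\subset\Om$ in the direction $e_1$. It is therefore bounded by the integral of $|\pa_1u|$ on that segment. The same holds with the indices exchanged. By Fubini's theorem,
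\begin{equation}\label{glue}
|D(u\circ\Psi)|(\R^N)\le\int_W|\nabla u|+\int_{S_1\setminus S_2}|\pa_1u|+\int_{S_2\setminus S_1}|\pa_2u|\le\int_\Om|\nabla u|\,.
\end{equation}

\noindent\textit{Step 2: the mass in a slab.} Let $\ell$ be a line parallel to $e_i$ such that $u$ is integrable on $\ell\cap\Om$; almost every such line has this property. Since $\C$ is convex, each point of $\ell\cap\Om$ is the endpoint of a half-line contained in $\ell\cap\Om$, along which $\liminf|u|=0$. Hence $|u|\le\int_{\ell\cap\Om}|\pa_iu|$ on $\ell\cap\Om$. As $\ell\cap S_i$ has length $2a$, Fubini's theorem gives
\begin{equation}\label{slab}
\int_{\Om\cap S_i}|u|\le2a\int_\Om|\nabla u|\,,\qquad i=1,2\,.
\end{equation}

Now let $u=u_n$ be as in \eqref{approx}, so that $u_n\circ\Psi\to\chi_F$ in $L^1(\R^N)$. In the limit, \eqref{glue} yields $P(F)\le P(E;\Om)$ and \eqref{slab} yields $|E\cap S_i|\le2a\,P(E;\Om)$.
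\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
Suppose that $d^*(\C)\ge N-1$. Write $v=\om_Nr^N/2$, fix $\e>0$, and arrange \eqref{sandwich} with $R=r+\e$. For $0<s\le R$ let
\[
E_s=\big(B_s\cap\{x_N>0\}\big)\setminus\C\,.
\]
The flat face of the half-ball lies in $\C$, so $P(E_s;\Om)\le N\om_Ns^{N-1}/2$. Moreover, $E_R$ contains the half-ball $B_r(\e\,e_N)\cap\{x_N>\e\}$, of volume $v$. By continuity $|E_s|=v$ for some $s\le R$, whence
\[
I_\C(v)\le\frac{N\om_N}2\,(r+\e)^{N-1}\,.
\]
Letting $\e\to0$ we get $I_\C(v)\le I_H(v)$, and equality follows from \eqref{cgr}.

\medskip

Suppose that $d^*(\C)\le N-2$, and write $v=\om_Nr^N$. Let $E\subset\Om$ have volume $v$ and $P(E;\Om)<\infty$. Applying \eqref{linear} to the set $F$ of Lemma \ref{lem slabs}, we find
\[
P(E;\Om)\ge P(F)\ge\frac Nr\,\big(v-4a\,P(E;\Om)\big)=I_\varnothing(v)-\frac{4Na}r\,P(E;\Om)\,.
\]
Together with \eqref{trivial}, this gives
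\begin{equation}\label{explicit}
\frac{1}{1+4Na/r}\le\frac{I_\C(v)}{I_\varnothing(v)}\le1\,,\qquad\forall v>0\,.
\end{equation}
The ratio thus tends to $1$ as $v\to\infty$. In particular, $I_\C(v)>I_H(v)$ as soon as $1+4Na/r<2^{1/N}$, which also proves the ``only if'' part.
\end{proof}

\begin{remark}
By \eqref{explicit}, $\mathcal R_\C(v)\le4N^2\om_N\,a\,r^{N-2}$. This is already the upper bound of Theorem \ref{thm residue} when $d^*(\C)=N-2$, the only case that occurs in $\R^3$.
\end{remark}

\section{Power law bounds for the isoperimetric residue}\label{sec residue}
The upper bound in Theorem \ref{thm residue} comes from an estimate that holds for all convex bodies.

\begin{proposition}[The residue is controlled by the area of the obstacle]\label{prop area}
Let $\C$ be a convex body and $v=\om_Nr^N$. Then
\[
\mathcal R_\C(v)\le32^NA(r)\,,\qquad\text{where}\quad A(r)=\sup_{x\in\R^N}\H^{N-1}\big(\pa\C\cap B_r(x)\big)\,.
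\]
\end{proposition}

\begin{proof}
It is enough to show that every $h>I_\C(v)/v$ satisfies
\begin{equation}\label{goal}
\frac Nr\le h+32^N\,\frac{A(r)}v\,,
\end{equation}
and in doing so we may assume $h\le N/r$. Choose $E\subset\Om$ with $|E|=v$ and $P(E;\Om)<hv$, and let $F$ minimize $P(F;\Om)-h|F|$ among the subsets of $E$. Such a set exists: a minimizing sequence is bounded in $BV(\Om)$, so a subsequence converges almost everywhere, and then in $L^1$ because it is dominated by $\chi_E$. The minimum is negative, so that
\[
0<|F|\le v\,,\qquad P(F;\Om)<h\,|F|\,.
\]

\noindent\textit{Step 1: density.} We use the classical differential inequality argument. Let $S$ be the set of points $x$ such that $m(s)=|F\cap B_s(x)|$ is positive for all $s>0$, and fix $x\in S$. For almost every $s$ we have, by \cite[Lemma 15.12]{M},
\[
P(F\cap B_s(x);\Om)+P(F\setminus B_s(x);\Om)=P(F;\Om)+2m'(s)\,,
\]
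while $P(F\setminus B_s(x);\Om)\ge P(F;\Om)-h\,m(s)$ by minimality. Using \eqref{cgr}, and then \eqref{linear} with radius $s$, we obtain
\[
\frac12\,I_\varnothing(m)\le P(F\cap B_s(x);\Om)\le2m'+\frac Nr\,m\le2m'+\frac sr\,I_\varnothing(m)\,.
\]
For almost every $s<r/4$ this gives $m'\ge I_\varnothing(m)/8$, that is, $(m^{1/N})'\ge\om_N^{1/N}/8$. Therefore $|F\cap B_{r/4}(x)|\ge32^{-N}v$.

\medskip

\noindent\textit{Step 2: covering.} By Step 1, a maximal family of disjoint balls $B_{r/4}(x_j)$ with $x_j\in S$ has at most $32^N|F|/v$ members, and the balls $B_r(x_j)$ cover $S$. The boundary of $\Om$ is locally Lipschitz, and the trace of $\chi_F$ on it is at most $\chi_S$. Hence, by \eqref{linear} and the formula for the extension of a $BV$ function by zero \cite[Section 3.8]{AFP},
\[
\frac Nr\,|F|\le P(F)\le P(F;\Om)+\H^{N-1}(S\cap\pa\C)\le h\,|F|+32^N\,\frac{|F|}v\,A(r)\,.
\]
Dividing by $|F|$ we get \eqref{goal}.
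\end{proof}

\begin{proof}[Proof of Theorem \ref{thm residue}]
Set $k=d^*(\C)$ and $v=\om_Nr^N$, and let $Z$ and $a$ be as in Proposition \ref{prop structure}. We choose coordinates $(z,y,t)\in\R^k\times\R^{N-k-1}\times\R$ with $Z=\{y=0,\,t=0\}$. The constants $c_1,c_2>0$ below depend only on $N$ and $\C$.

\medskip

\noindent\textit{Step 1: upper bound.} By (a), the convex set $\C\cap B_r(x)$ lies in a box with $k$ sides of length $2r$ and $N-k$ sides of length $2a$. Perimeter is monotone under inclusion of bounded convex sets, so $A(r)\le2N(2r)^k(2a)^{N-k-1}$ for $r\ge a$. Proposition \ref{prop area} then bounds $\mathcal R_\C(v)$ by a constant times $v^{k/N}$.

\medskip

\noindent\textit{Step 2: lower bound.} Fix a ball of some radius $2\delta$ in $\C$, and let $r\ge\delta$. Take all midpoints between this ball and the disc given by (b) with $R=2r$. After a translation of $\C$, we find that
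\[
(Z\cap B_r)+B_\delta\subset\C\subset Z+B_{2a}\,.
\]
For $s\in[r,2r]$ consider the ball $G_s=B_s(s\,e_N)$. On $G_s\cap\C$ we have $|(y,t)|<2a$ and $|z|^2<2st<8ar$, so that $|G_s\cap\C|\le c_1r^{k/2}$. If $r$ is large, then $|G_r\setminus\C|\le v\le|G_{2r}\setminus\C|$, and we can fix $s$ with $|G_s\setminus\C|=v$.

The lower hemisphere of $\pa G_s$ is a graph on which $0\le t\le(|z|^2+|y|^2)/r$. The part lying over $\{|z|<\sqrt{\delta r}/2,\ |y|<\delta/2\}$ has $t\le\delta/2$, and is thus contained in $\C$. Consequently, $\H^{N-1}(\pa G_s\cap\C)\ge c_2r^{k/2}$. Since $P(G_s)=N|G_s|/s$,
\[
I_\C(v)\le\H^{N-1}(\pa G_s\setminus\C)\le\frac Nr\,\big(v+c_1r^{k/2}\big)-c_2r^{k/2}=I_\varnothing(v)-\Big(c_2-\frac{Nc_1}r\Big)\,r^{k/2}\,.
\]
Hence $\mathcal R_\C(v)\ge c_2\,r^{k/2}/2$ for large $r$, which is the required bound.
\end{proof}

\end{document}
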